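\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Thm}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Eg}[Th]{Example}
\theoremstyle{remark}
\newtheorem{Rmk}[Th]{Remark}

\def\ft{\mathfrak{t}}
\def\bbC{\mathbb{C}}
\def\bbE{\mathbb{E}}
\def\bbG{\mathbb{G}}
\def\bbK{\mathbb{K}}
\def\bbT{\mathbb{T}}
\def\bbZ{\mathbb{Z}}
\def\calH{\mathcal{H}_\hbar}
\def\calO{\mathcal{O}}
\def\calP{\mathcal{P}}
\def\be{\mathbf{e}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\pt}{pt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Dun}{Dun}
\DeclareMathOperator{\Map}{Map}

\title[Homomorphisms and presentations of $QH^*_{\bbT}(T^*(G/P))$]{Homomorphisms and Presentations of the Quantum Cohomology of Parabolic Springer Resolutions}
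\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all homomorphisms, linear over the equivariant parameters, between the equivariant quantum cohomology rings of the cotangent bundles of the flag varieties of a simple group. Every one of them is an isomorphism. It is a quantum Demazure--Lusztig operator, up to one further involution that exists only for the complete flag variety. In particular, the automorphism group for the Springer resolution is $W\times\bbZ/2$. We also present the quantum cohomology of $T^*(G/P)$ by generators and relations for every parabolic subgroup in every Lie type, and work out the classical types.
\end{abstract}

\keywords{Quantum cohomology, Springer resolution, Demazure--Lusztig operators, Dunkl operators}

\maketitle

\section{Introduction}

The equivariant quantum cohomology of a symplectic resolution is closely tied to representation theory and integrable systems \cite{BMO11,MO19}. The basic examples are the cotangent bundles $X_P=T^*(G/P)$, where $G$ is a complex semisimple simply connected group and $P$ contains a Borel subgroup $B$. They carry an action of $\bbT=T\times\bbC^*$, where $T\subset B$ is a maximal torus and $\bbC^*$ scales the fibers. Quantum multiplication by divisors was computed by Braverman, Maulik and Okounkov \cite{BMO11} for the Springer resolution $X_B$, and by Su \cite{Su16} for all $P$. The coefficients lie in the ring
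\[
\calO_P=\bbC\big[\,q^{\alpha^\vee},\ (1-q^{\alpha^\vee})^{-1}\ \big|\ \alpha\in R\setminus R_P\,\big],
\]
where $R$ and $R_P$ are the root systems of $G$ and of the Levi subgroup of $P$. We will see that the whole quantum product is defined over $\calO_P$, and we write $QH^*_{\bbT}(X_P)=(H^*_{\bbT}(X_P)\otimes\calO_P,*)$.

Li, Su and Xiong \cite{LSX23} discovered that the Weyl group $W$ acts on $QH^*_{\bbT}(X_B)$ by ring automorphisms $T_u$, which they called quantum Demazure--Lusztig operators. Chan, Chan, Chow and Lam \cite{CCCL26} extended this to an action of $N_W(W_P)/W_P$ on the quantum cohomology of $X_P$, with rational functions of $q$ as coefficients. More generally, there is an isomorphism $T_u\colon QH^*_{\bbT}(X_P)\to QH^*_{\bbT}(X_Q)$ whenever $u\in W$ carries the simple roots $\Pi_P$ of $R_P$ to $\Pi_Q$; see Definition \ref{def:Tu}. These constructions leave open whether there are other symmetries. Our first main theorem gives the complete list.

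\begin{Thm}[Theorem \ref{thm:hom}]\label{ThmA}
Let $G$ be simple and $P\neq G$. Every $H^*_{\bbT}(\pt)$-algebra homomorphism $QH^*_{\bbT}(X_P)\to QH^*_{\bbT}(X_Q)$ is an isomorphism. For $P\ne B$, these homomorphisms are exactly the $T_u$ with $u\Pi_P=\Pi_Q$. For $P=B$, they exist only if $Q=B$, and they are the $T_u$ and the $T_u\iota$ for an explicit involution $\iota$. Hence
\[
\operatorname{Aut}_{H^*_{\bbT}(\pt)}QH^*_{\bbT}(X_P)\cong
\begin{cases}
W\times\bbZ/2,&P=B,\\
N_W(W_P)/W_P,&P\neq B.
\end{cases}
\]
\end{Thm}

We make no assumption on the grading or on the images of the quantum parameters. The theorem shows that $QH^*_{\bbT}(X_P)$ and $QH^*_{\bbT}(X_Q)$ are isomorphic $H^*_{\bbT}(\pt)$-algebras exactly when the Levi subgroups of $P$ and $Q$ are conjugate. It also shows that the automorphisms of \cite{LSX23} form a subgroup of index two.

The main application in \cite{LSX23} is a presentation of $QH^*_{\bbT}(X_B)$, whose relations are traces of powers of certain matrices $\Theta(\lambda)$. The extension to partial flag varieties is proposed there as a problem. In type $A$, a presentation by a discrete Wronskian is due to Gorbounov, Rim\'anyi, Tarasov and Varchenko \cite{GRTV13}; see \cite{MO19,RTV15} for its identification with quantum cohomology. In all types, the image of a Coulomb branch algebra is known to span the ring over the field of rational functions in $q$ \cite{CCCL26}. We know of no earlier presentation for general $G$ and $P$. The difficulty is that divisors no longer generate the cohomology, and that $\Theta(\lambda)$ has poles along the locus $\{q^{\beta^\vee}=1,\ \beta\in R_P\}$ to which one would like to restrict it.

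Let $d_1,\dots,d_r$ be the degrees of $W_P$ acting on $\ft=\operatorname{Lie}T$, and let $y_i$ be a variable of cohomological degree $2d_i$. For each dominant weight $\lambda$, formula \eqref{eq:Theta} defines a matrix $\Theta_P(\lambda)$ of size $|W\lambda|$ whose entries are affine-linear in the $y_i$.

\begin{Thm}[Theorem \ref{thm:pres}]\label{ThmB}
For every $G$ and $P$, the ring $QH^*_{\bbT}(X_P)$ is generated over $H^*_{\bbT}(\pt)\otimes\calO_P$ by $y_1,\dots,y_r$, subject to the relations
\[
\tr\big(\Theta_P(\lambda)^k\big)=\sum_{\mu\in W\lambda}\mu^k\qquad(\lambda\text{ dominant},\ k\geq1).
\]
Suitably chosen $r$ of these relations suffice.
\end{Thm}

Formula \eqref{eq:Phi} expresses every classical cohomology class in these generators. For the classical groups, one small matrix is enough.

\begin{Thm}[Theorem \ref{thm:classical}]
In types $A$, $B$ and $C$, the relations for any $P$ are read off from the characteristic polynomial of the operator \eqref{eq:M} on tuples of truncated polynomials in one variable. The same holds in type $D$ after a modification of one block, with the constant term replaced by a square root.
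\end{Thm}

Our geometric input is Su's formula. As in \cite{LSX23}, multiplicativity is checked on divisors. The use of Dunkl operators as Lax matrices comes from \cite{EG02,Cha19}, and was pointed out for $\Theta(\lambda)$ by Etingof in a remark recorded in \cite{LSX23}. We expand these operators at a point with stabilizer $W_P$, in the spirit of \cite{BE09}. Lemma \ref{lem:coinv} is a form of known facts on Verma modules for rational Cherednik algebras (cf.\ \cite{Gor03,Bel14}), which we prove by the usual Euler operator argument.

Section \ref{sec:pre} collects the background. Theorem \ref{ThmB} is proved first, in Section \ref{sec:pres}, because it shows that the product is defined over $\calO_P$. Section \ref{sec:hom} contains the proof of Theorem \ref{ThmA}, and Section \ref{sec:classical} treats the classical types.

\section{Preliminaries}\label{sec:pre}

\subsection*{Notations}
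Let $r$ be the rank of $G$, let $\Pi\subset R^+\subset R\subset\ft^*$ be the simple and positive roots, and put $\bbG=G\times\bbC^*$. All parabolic subgroups contain $B$. We call a weight \emph{$P$-regular} if it is dominant and its stabilizer is $W_P$. From now on cohomological degrees are halved, so that $\ft^*$ and $\hbar$ have degree one. Set
\[
S=\Sym(\ft^*)[\hbar],\qquad
\delta_P=\prod_{\beta\in R_P^+}\beta,\qquad
\delta_P^\vee=\prod_{\beta\in R_P^+}\beta^\vee,\qquad
\kappa_P=\prod_{\beta\in R_P^+}(\beta-\hbar).
\]
We use the invariant theory of reflection groups \cite[Chapter 3]{Hum90} freely. Ring homomorphisms preserve the identity.

\subsection{Equivariant cohomology and the Hecke algebra}
Let $\bbC^*$ act on the cotangent fibers with weight $-\hbar$. Then
\[
H^*_{\bbT}(\pt)=S,\qquad H^*_{\bbG}(X_P)=S^{W_P},\qquad H^*_{\bbT}(X_P)=S\otimes_{S^W}S^{W_P}.
\]
The restriction of $g\otimes f$ to the fixed point $wP$ is $g\,w(f)$. For $\lambda\in(\ft^*)^{W_P}$, we write $D_\lambda=1\otimes\lambda$.

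The degenerate affine Hecke algebra $\calH$ is generated over $\bbC[\hbar]$ by $W$ and by commuting elements $x_\lambda$, linear in $\lambda\in\ft^*$, with
\begin{equation}\label{eq:hecke}
s_ix_\lambda-x_{s_i\lambda}s_i=\hbar\pair{\lambda}{\alpha_i^\vee}.
\end{equation}
Each $f\in S$ gives an element $f(x)\in\calH$, which is central if $f\in S^W$ \cite{Lus88}. The module induced from the trivial representation of $W$ is $S$, with
\[
x_\lambda\cdot f=\lambda f,\qquad s_i\cdot f=s_i(f)+\hbar\,\frac{f-s_i(f)}{\alpha_i}.
\]
Thus $w\cdot f$ denotes the Demazure--Lusztig action and $w(f)$ the ordinary one.

\begin{Lemma}\label{lem:anti}
The set of $f\in S$ with $w\cdot f=(-1)^{\ell(w)}f$ for all $w\in W_P$ is $\kappa_PS^{W_P}$.
\end{Lemma}
\begin{proof}
For $\alpha_i\in\Pi_P$, the equation $s_i\cdot f=-f$ reads $(\alpha_i+\hbar)f+(\alpha_i-\hbar)s_i(f)=0$. Since $s_i$ permutes $R_P^+\setminus\{\alpha_i\}$, it says that $s_i$ fixes $f/\kappa_P$. If $f/\kappa_P$ is $W_P$-invariant, then applying the longest element of $W_P$ shows that its denominator also divides $\prod_{\beta\in R_P^+}(\beta+\hbar)$. So it is a polynomial.
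\end{proof}

\subsection{Quantum cohomology}
We have $H_2(X_P,\bbZ)=\bbZ R^\vee/\bbZ R_P^\vee$. For $d\in\bbZ R^\vee$, let $q^d$ be the Novikov variable of its class; it has degree zero. As in \cite{MO19}, we absorb the sign $(-1)^{\pair{c_1(G/P)}{d}}$ into $q^d$. This only renames the variables, and changes nothing for $P=B$. A priori the quantum product $*$ has power series in $q$ as coefficients, and we regard $\calO_P$ as a subring of their fraction field. The $\bbT$-equivariant product is obtained from the $\bbG$-equivariant one by extension of scalars.

\begin{Prop}[\cite{Su16}; \cite{BMO11} for $P=B$]\label{prop:Su}
For $\lambda\in(\ft^*)^{W_P}$ and $f\in S^{W_P}$,
\[
D_\lambda*f=\lambda f+\hbar\sum_{\alpha\in R^+\setminus R_P}\pair{\lambda}{\alpha^\vee}\frac{q^{\alpha^\vee}}{1-q^{\alpha^\vee}}
\left(\frac{s_\alpha\cdot(\kappa_Pf)}{\kappa_P}-\frac{s_\alpha(\delta_P)}{\delta_P}f\right).
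\]
\end{Prop}

Define
\begin{align*}
\Delta_\lambda&=D_\lambda+\hbar\sum_{\alpha\in R^+\setminus R_P}\pair{\lambda}{\alpha^\vee}\frac{q^{\alpha^\vee}}{1-q^{\alpha^\vee}}\,\frac{s_\alpha(\delta_P)}{\delta_P},\\
K_\lambda&=x_\lambda-\hbar\sum_{\alpha\in R^+\setminus R_P}\frac{\pair{\lambda}{\alpha^\vee}}{1-q^{-\alpha^\vee}}\,s_\alpha\ \in\ \calH\otimes\calO_P.
\end{align*}
The first sum lies in $\calO_P$, since its product with $\delta_P$ is a $W_P$-anti-invariant polynomial of degree $|R_P^+|$. Proposition \ref{prop:Su} now reads
\begin{equation}\label{eq:chev}
\kappa_P\,(\Delta_\lambda*f)=K_\lambda\cdot(\kappa_Pf).
\end{equation}

\begin{Lemma}\label{lem:K}
Let $\lambda\in(\ft^*)^{W_P}$.
\begin{enumerate}
\item For $w\in W$, the following holds in $\calH\otimes\calO_P$:
\[
wK_\lambda w^{-1}=x_{w\lambda}-\hbar\sum_{\alpha\in R\setminus R_P,\ w\alpha>0}\frac{\pair{\lambda}{\alpha^\vee}}{1-q^{-\alpha^\vee}}\,s_{w\alpha}.
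\]
\item If $\lambda$ is $P$-regular, then the quantum powers $\Delta_\lambda^{*k}$, $0\le k<|W/W_P|$, lie in $H^*_{\bbT}(X_P)\otimes\calO_P$ and form a basis over the fraction field of $H^*_{\bbT}(\pt)\otimes\calO_P$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Put $\tilde x_\mu=x_\mu-\frac\hbar2\sum_{\alpha>0}\pair{\mu}{\alpha^\vee}s_\alpha$. By \eqref{eq:hecke}, we have $w\tilde x_\mu w^{-1}=\tilde x_{w\mu}$. Moreover,
\[
K_\lambda=\tilde x_\lambda-\hbar\sum_{\alpha\in R^+\setminus R_P}\pair{\lambda}{\alpha^\vee}\Big(\frac1{1-q^{-\alpha^\vee}}-\frac12\Big)s_\alpha,
\]
and each summand is unchanged by $\alpha\mapsto-\alpha$. This gives (1). In particular $K_\lambda$ commutes with $W_P$, so $\Delta_\lambda*$ preserves $S^{W_P}\otimes\calO_P$ by Lemma \ref{lem:anti}. Modulo $\hbar$, the restrictions of the powers $\Delta_\lambda^{*k}$ to the fixed points form the Vandermonde matrix of the distinct weights $w\lambda$. This gives (2).
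\end{proof}

\subsection{Dunkl operators}
Let $\calP$ be the polynomial ring over $\calO_B[\hbar]$ generated by symbols $p_\mu$, linear in $\mu\in\ft^*$. Let $W$ act on it by $w(q^d)=q^{wd}$ and $w(p_\mu)=p_{w\mu}$. The elements
\[
\Dun_\lambda=p_\lambda-\hbar\sum_{\alpha>0}\frac{\pair{\lambda}{\alpha^\vee}}{1-q^{-\alpha^\vee}}\,s_\alpha\ \in\ \calP\rtimes W
\]
are the classical limits of Cherednik's trigonometric Dunkl operators, after a $W$-equivariant shift of the $p_\lambda$. They commute and satisfy $s_i\Dun_\lambda-\Dun_{s_i\lambda}s_i=-\hbar\pair{\lambda}{\alpha_i^\vee}$ \cite{Che91,Hec97}. So there is a homomorphism
\begin{equation}\label{eq:dunkl}
\calH\longrightarrow\calP\rtimes W,\qquad x_\lambda\mapsto\Dun_\lambda,\quad w\mapsto(-1)^{\ell(w)}w.
\end{equation}
The next lemma is the trigonometric version of \cite[Lemma 2.2]{EFMV11}.

\begin{Lemma}\label{lem:central}
For $f\in S^W$, the element $\eta(f):=f(\Dun)$ lies in $\calP^W$.
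\end{Lemma}
\begin{proof}
Write $f(\Dun)=\sum_wa_ww$. It commutes with $W$, so $a_1$ lies in $\calP^W$ and is central. Hence $\sum_{w\neq1}a_ww$ commutes with every $\Dun_\lambda$. If this sum were nonzero, its part $\sum_{w\ne1}a'_ww$ of top degree in $p$ would commute with every $p_\lambda$. This means $a'_w(p_{w\lambda}-p_\lambda)=0$ for all $\lambda$, so all $a_w'$ vanish, a contradiction.
\end{proof}

\section{Presentation of $QH^*_{\bbT}(X_P)$}\label{sec:pres}

Choose homogeneous generators $I_1,\dots,I_r$ of $\Sym(\ft)^{W_P}$, of degrees $d_1,\dots,d_r$. The coinvariant algebra $\overline C=\Sym(\ft)/\langle I_1,\dots,I_r\rangle$ is the regular representation of $W_P$. Put
\[
A_P=\calO_P[\hbar,y_1,\dots,y_r],\qquad C=A_P\otimes\overline C,\qquad F=\sum_iy_iI_i\in A_P\otimes\Sym(\ft),
\]
with $\deg y_i=d_i$ and with $W_P$ acting trivially on $A_P$. For $\mu\in\ft^*$, let $\partial_\mu$ be the $A_P$-linear derivation of $A_P\otimes\Sym(\ft)$ that sends $\xi\in\ft$ to $\pair{\mu}{\xi}$. We also write $\partial_\mu F$ for the image of this derivative in $C$, and $y_\mu\in A_P$ for its constant term.

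For a root $\gamma$ and a $C$-valued function $g$ on a left $W$-set, define
\begin{equation}\label{eq:E}
(E_\gamma g)(z)=
\begin{cases}
\displaystyle\Big(\frac{\hbar\gamma^\vee}{1-e^{-\hbar\gamma^\vee}}\cdot\frac{1-s_\gamma}{\gamma^\vee}-\frac\hbar2\Big)\big(g(z)\big),&\gamma\in R_P,\\[2.5ex]
\displaystyle\frac{-\hbar}{1-q^{-\gamma^\vee}e^{-\hbar\gamma^\vee}}\ g(s_\gamma z),&\gamma\notin R_P.
\end{cases}
\end{equation}
Here $(1-s_\gamma)/\gamma^\vee$ is the divided difference operator on $C$. The other factors are power series in $\gamma^\vee$, which is nilpotent in $C$.

For a dominant weight $\lambda$, let $V(\lambda)$ be the set of $W_P$-equivariant maps $W\lambda\to C$. It is a free $A_P$-module of rank $|W\lambda|$. We define an endomorphism of $V(\lambda)$ by
\begin{equation}\label{eq:Theta}
\big(\Theta_P(\lambda)g\big)(\mu)=(\partial_\mu F)\,g(\mu)+\sum_{\gamma\in R,\ \pair{\mu}{\gamma^\vee}>0}\pair{\mu}{\gamma^\vee}\,(E_\gamma g)(\mu).
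\end{equation}

\begin{Th}\label{thm:pres}
The module $H^*_{\bbG}(X_P)\otimes\calO_P$ is closed under the quantum product. There is an isomorphism $\Phi\colon QH^*_{\bbG}(X_P)\to A_P$ of graded $\calO_P[\hbar]$-algebras with $\Phi(\Delta_\lambda)=y_\lambda$. It induces
\[
QH^*_{\bbT}(X_P)\cong
\frac{\Sym(\ft^*)\otimes\calO_P[\hbar,y_1,\dots,y_r]}
{\big\langle \tr\big(\Theta_P(\lambda)^k\big)-\sum_{\mu\in W\lambda}\mu^k\ \big|\ \lambda\text{ dominant},\ k\ge1\big\rangle}.
\]
It suffices to use any set of pairs $(\lambda,k)$ whose power sums generate $\Sym(\ft^*)^W$.
\end{Th}

\begin{Eg}\label{eg:B}
For $P=B$ we have $C=A_B$. The matrix $\Theta_B(\lambda)$ has diagonal entries $y_\mu$, and its $(\mu,s_\gamma\mu)$-entry is $-\hbar\pair{\mu}{\gamma^\vee}/(1-q^{-\gamma^\vee})$ for $\pair{\mu}{\gamma^\vee}>0$. It is the transpose of the matrix $\Theta(\lambda)$ of \cite{LSX23}, so we recover their presentation. Note also that the substitution $q^d\mapsto q^{-d}$ transposes $\Theta_B(\lambda)$.
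\end{Eg}

\subsection{Construction of a Hecke module}
Let $V$ be the set of $W_P$-equivariant maps $W\to C$, where $W_P$ acts on $W$ from the left.

\begin{Prop}\label{prop:V}
The formulas $(w\cdot g)(u)=(-1)^{\ell(w)}g(uw)$ and
\begin{equation}\label{eq:action}
(x_\lambda\cdot g)(u)=(\partial_{u\lambda}F)\,g(u)+\sum_{\gamma\in uR^+}\pair{u\lambda}{\gamma^\vee}\,(E_\gamma g)(u)
\end{equation}
define an $A_P$-linear action of $\calH$ on $V$. Every $f\in S^W$ acts by a scalar $\eta_P(f)\in A_P$, and for dominant $\lambda$,
\begin{equation}\label{eq:trace}
\tr\big(\Theta_P(\lambda)^k\big)=\eta_P\Big(\sum_{\mu\in W\lambda}\mu^k\Big).
\end{equation}
\end{Prop}
\begin{proof}
Let $\widehat C$ be the ring of formal power series over $A_P$ in a basis of $\ft$, and let $\bbE$ be its fraction field. Define a $\bbC[\hbar]$-algebra homomorphism $j\colon\calP\to\bbE$ by
\begin{equation}\label{eq:j}
j(q^d)=q^de^{\hbar d},\qquad
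j(p_\mu)=\partial_\mu F+\hbar\sum_{\beta\in R_P^+}\pair{\mu}{\beta^\vee}\Big(\frac1{1-e^{-\hbar\beta^\vee}}-\frac12\Big).
\end{equation}
The summands are unchanged by $\beta\mapsto-\beta$. Hence $R_P^+$ may be replaced by any positive system of $R_P$, and $j$ is $W_P$-equivariant.

The algebra $\calP\rtimes W$ acts $\calP$-linearly on $\Map(W,\calP)$ by $(ag)(u)=u(a)g(u)$ and $(wg)(u)=g(uw)$. By \eqref{eq:dunkl} and base change along $j$, we obtain actions of $\calH$ on $\Map(W,\calP)$ and on $\Map(W,\bbE)$. The latter preserves $W_P$-equivariant maps, and
\[
(x_\lambda\cdot g)(u)=j(p_{u\lambda})g(u)-\hbar\sum_{\gamma\in uR^+}\frac{\pair{u\lambda}{\gamma^\vee}}{1-q^{-\gamma^\vee}e^{-\hbar\gamma^\vee}}\,g(s_\gamma u).
\]
If $g$ is equivariant and $\gamma\in R_P$, then $q^{\gamma^\vee}=1$ and $g(s_\gamma u)=s_\gamma(g(u))$. Using the positive system $uR^+\cap R_P$ in \eqref{eq:j}, we obtain exactly \eqref{eq:action}. This formula has no poles. It preserves the set $\widehat V$ of equivariant maps $W\to\widehat C$, and also the subset of maps with values in $\langle I_1,\dots,I_r\rangle$. The quotient is $V$, which proves the first claim.

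By Lemma \ref{lem:central}, an element $f\in S^W$ acts on $\widehat V$ as multiplication by $j(\eta(f))$. Applying this to the constant map $1$ shows that $j(\eta(f))\in\widehat C^{W_P}$. So $f$ acts on $V$ by the constant term $\eta_P(f)$ of this series.

For \eqref{eq:trace}, identify functions on $W\lambda$ with right $W_\lambda$-invariant functions on $W$, where $W_\lambda$ is the stabilizer of $\lambda$. These are the $W_\lambda$-anti-invariants of the $\calH$-action, and $x_\lambda$ acts on $V(\lambda)\subset V$ as $\Theta_P(\lambda)$.

We first compute the trace over $\calP$. The sign function $\operatorname{sgn}\in\Map(W,\calP)$ is fixed by $W\subset\calH$. So we have an $\calH$-linear map
\[
S\otimes_{S^W,\eta}\calP\longrightarrow\Map(W,\calP),\qquad f\otimes1\mapsto f(x)\cdot\operatorname{sgn},
\]
between free $\calP$-modules of rank $|W|$. Let $\{f_i\}$ be a basis of $\Sym(\ft^*)$ over its invariants. Modulo $\hbar$, the matrix of the map is $\big((-1)^{\ell(u)}u(f_i)(p)\big)_{u,i}$, whose determinant is nonzero by Galois theory. So the map is an isomorphism over the fraction field of $\calP$. By Lemma \ref{lem:anti}, the $W_\lambda$-anti-invariants of $S$ are free of rank one over $S^{W_\lambda}$. The trace of $\lambda^k$ on them, over $S^W$, is therefore $m=\sum_{\mu\in W\lambda}\mu^k$. It follows that $x_\lambda^k$ has trace $\eta(m)$ on $\Map(W\lambda,\calP)$, and trace $j(\eta(m))$ on $\Map(W\lambda,\bbE)$.

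Finally, $\widehat C\cong\widehat C^{W_P}\otimes\overline C$ as a module over $\widehat C^{W_P}[W_P]$. So the equivariant maps $W\lambda\to\widehat C$ have a basis over $\widehat C^{W_P}$ that lifts a basis of $V(\lambda)$. By Galois descent for $\bbE/\bbE^{W_P}$, it is also an $\bbE$-basis of $\Map(W\lambda,\bbE)$. Computing the trace in this basis and taking constant terms gives \eqref{eq:trace}.
\end{proof}

\begin{Rmk}
Thus the relations for $X_P$ are the constant terms of the relations for $X_B$ after the substitution \eqref{eq:j}, with $\Delta_\mu$ in the role of $p_\mu$. The computation over $\calP$ is also an algebraic proof of the formula in \cite{LSX23} for the classical Calogero--Moser map. It therefore gives the direct proof of the equivalent trace-free formula asked for there.
\end{Rmk}

\subsection{Reduction modulo $\hbar$}
Modulo $\hbar$, formula \eqref{eq:action} gives $(x_\mu\cdot g)(1)=\theta_\mu(g(1))$, where
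\[
\theta_\mu=\partial_\mu F+\sum_{\beta\in R_P^+}\pair{\mu}{\beta^\vee}\frac{1-s_\beta}{\beta^\vee}.
\]
Since $g(1)$ is arbitrary, the $\theta_\mu$ are commuting $\bbC[y]$-linear operators on $\overline C[y]$. They satisfy $w\theta_\mu w^{-1}=\theta_{w\mu}$ for $w\in W_P$. If we give $\ft$ degree $-1$, then $x_\mu$ and $\theta_\mu$ act with degree one.

The $W_P$-invariants of $\overline C[y]$ are $\bbC[y]$. Hence $f\mapsto f(\theta)1$ is a homomorphism of graded algebras
\[
\bar\eta\colon\Sym(\ft^*)^{W_P}\longrightarrow\bbC[y].
\]
Also, $c:=\delta_P(\theta)\,\delta_P^\vee$ is invariant and of degree zero, so it is a complex number.

\begin{Lemma}\label{lem:coinv}
The map $\bar\eta$ is an isomorphism, and $c\neq0$.
\end{Lemma}
\begin{proof}
Specialize $y$ to a point of $\bbC^r$. We claim that if all $\theta_\mu$ kill a nonzero $g\in\overline C$, then $g$ is a constant and $y=0$.

Let $\{\mu_k\}$ and $\{\xi_k\}$ be dual bases of $\ft^*$ and $\ft$. By Euler's formula, $\sum_k\xi_k\partial_{\mu_k}F=\sum_id_iy_iI_i$, which vanishes in $\overline C$. Hence
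\[
\sum_k\xi_k\theta_{\mu_k}=\sum_{\beta\in R_P^+}(1-s_\beta)\quad\text{on }\overline C.
\]
Each $1-s_\beta$ is positive semidefinite for an invariant Hermitian inner product. So $g$ is $W_P$-invariant, that is, constant. Then $\sum_iy_i\partial_\mu I_i=0$ in $\overline C$ for all $\mu$. By Cramer's rule, each $y_i$ kills the Jacobian $\det(\partial_{\mu_k}I_i)$ in $\overline C$. The Jacobian is a nonzero multiple of $\delta_P^\vee$, which is nonzero in $\overline C$. Thus $y=0$, proving the claim.

Suppose that $y$ is a zero of $\bar\eta(f)$ for every homogeneous invariant $f$ of positive degree. Then these invariants kill the $\Sym(\ft^*)$-submodule of $\overline C$ generated by $1$. So the $\theta_\mu$ are nilpotent on it and have a common null vector, and the claim gives $y=0$. It follows that $\bbC[y]$ is finite over the image of $\bar\eta$. The source is a domain of dimension $r$, so $\bar\eta$ is injective. Both sides have the same Hilbert series, so it is bijective.

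To show that $c\neq0$, take $y=0$. Each $\theta_\mu$ now lowers the polynomial degree by one. Applying the claim repeatedly, we find a homogeneous $f$ of degree $|R_P^+|$ with $f(\theta)\delta_P^\vee=1$. The same equation holds for $|W_P|^{-1}\sum_{w\in W_P}(-1)^{\ell(w)}w(f)$, which is a scalar multiple of $\delta_P$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:pres}}
For $g\in V$, let $\varepsilon(g)\in A_P$ be the constant term of $g(1)$. Define $g_\circ\in V$ by $g_\circ(u)=(-1)^{\ell(u)}\delta_P^\vee$. It is fixed by $W\subset\calH$, so $f\mapsto f(x)\cdot g_\circ$ is an $\calH$-linear map $S\to V$. Consider the graded $\calO_P[\hbar]$-linear map
\begin{equation}\label{eq:Phi}
\Phi\colon S^{W_P}\otimes\calO_P\longrightarrow A_P,\qquad
\Phi(f)=c^{-1}\,\varepsilon\big((f\kappa_P)(x)\cdot g_\circ\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:pres}]
Modulo $\hbar$ we have $\Phi(f)=c^{-1}f(\theta)\delta_P(\theta)\delta_P^\vee=\bar\eta(f)$. Both modules are nonnegatively graded and have no $\hbar$-torsion. So $\Phi$ is bijective, by Lemma \ref{lem:coinv} and induction on the degree. For degree reasons, $\Phi(1)=1$.

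Let $\lambda\in(\ft^*)^{W_P}$. Evaluate \eqref{eq:action} at $u=1$ and use $g(s_\alpha)=-(s_\alpha\cdot g)(1)$. The roots in $R_P$ do not contribute, and we find
\[
\varepsilon(x_\lambda\cdot g)=y_\lambda\,\varepsilon(g)+\hbar\sum_{\alpha\in R^+\setminus R_P}\frac{\pair{\lambda}{\alpha^\vee}}{1-q^{-\alpha^\vee}}\,\varepsilon(s_\alpha\cdot g).
\]
That is, $\varepsilon(K_\lambda\cdot g)=y_\lambda\,\varepsilon(g)$. Together with \eqref{eq:chev} and Proposition \ref{prop:V}, this gives
\begin{equation}\label{eq:inter}
\Phi(\Delta_\lambda*f)=y_\lambda\Phi(f),\qquad\Phi(hf)=\eta_P(h)\Phi(f)\quad(h\in S^W).
\end{equation}

Put $a\star b=\Phi^{-1}(\Phi(a)\Phi(b))$. By \eqref{eq:inter}, this product is bilinear over $S^W\otimes\calO_P$, has identity $1$, and satisfies $\Delta_\lambda\star f=\Delta_\lambda*f$. Extend scalars to a field containing $H^*_{\bbT}(\pt)$ and the power series in $q$. Both $\star$ and $*$ are associative, and by Lemma \ref{lem:K}(2) the powers of one $\Delta_\lambda$ form a basis. Hence $\star=*$. So the quantum product is defined over $\calO_P$ and $\Phi$ is a ring isomorphism.

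By \eqref{eq:inter}, $\Phi$ turns the structure map from $H^*_{\bbG}(\pt)=S^W$ into $\eta_P$. Thus
\[
QH^*_{\bbT}(X_P)\cong S\otimes_{S^W}A_P=\big(\Sym(\ft^*)\otimes A_P\big)/\langle\eta_P(h)-h\rangle,
\]
where $h$ runs over any set of generators of $\Sym(\ft^*)^W$. The power sums $\sum_{\mu\in W\lambda}\mu^k$ span the invariants of positive degree \cite[\S23.1]{Hum78}, so they generate, and so do $r$ of them. Formula \eqref{eq:trace} completes the proof.
\end{proof}

Since $\bar\eta$ is multiplicative, the proof also shows that $*$ is the cup product modulo $\hbar$.

\section{Homomorphisms between the Rings $QH^*_{\bbT}(X_P)$}\label{sec:hom}

Let $u\in W$ satisfy $u\Pi_P=\Pi_Q$. By Lemma \ref{lem:anti}, the Demazure--Lusztig action of $u$ maps $\kappa_PS^{W_P}$ onto $\kappa_QS^{W_Q}$.

\begin{Def}\label{def:Tu}
The \emph{quantum Demazure--Lusztig operator} attached to $u$ is the $H^*_{\bbT}(\pt)$-linear bijection $T_u\colon QH^*_{\bbT}(X_P)\to QH^*_{\bbT}(X_Q)$ given by
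\[
T_u(f\otimes a)=\frac{u\cdot(\kappa_Pf)}{\kappa_Q}\otimes u(a),\qquad f\in S^{W_P},\ a\in\calO_P,
\]
where $u(q^d)=q^{ud}$.
\end{Def}

For $P=Q=B$ this is the operator of \cite{LSX23}. In that case there is one more symmetry. By Theorem \ref{thm:pres} and Example \ref{eg:B}, the rules
\begin{equation}\label{eq:iota}
\iota(q^d)=q^{-d},\qquad\iota(\Delta_\lambda)=\Delta_\lambda
\end{equation}
define an $H^*_{\bbT}(\pt)$-algebra involution of $QH^*_{\bbT}(X_B)$, because a matrix and its transpose have the same traces of powers. Unlike the $T_u$, it does not preserve the subspace $H^*_{\bbT}(X_B)$:
\[
\iota(D_\lambda)=D_\lambda+\hbar\sum_{\alpha>0}\pair{\lambda}{\alpha^\vee}\frac{1+q^{\alpha^\vee}}{1-q^{\alpha^\vee}}.
\]

\begin{Th}\label{thm:hom}
Each $T_u$ is a ring isomorphism. Conversely, let $G$ be simple and $P\neq G$, and let $\phi\colon QH^*_{\bbT}(X_P)\to QH^*_{\bbT}(X_Q)$ be an $H^*_{\bbT}(\pt)$-algebra homomorphism. Then exactly one of the following holds, for a unique $u\in W$:
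\begin{enumerate}
\item $u\Pi_P=\Pi_Q$ and $\phi=T_u$;
\item $P=Q=B$ and $\phi=T_u\iota$.
\end{enumerate}
\end{Th}

We have $T_uT_v=T_{uv}$, the involution $\iota$ commutes with the $T_u$, and the stabilizer of $\Pi_P$ in $W$ is isomorphic to $N_W(W_P)/W_P$. So this gives Theorem \ref{ThmA}.

\begin{Eg}
For $T^*\mathbb P^1$ with fundamental weight $\varpi$, the only relation is
\[
\Delta_\varpi*\Delta_\varpi=\varpi^2+\frac{\hbar^2q}{(1-q)^2}.
\]
The four endomorphisms are $(\Delta_\varpi,q)\mapsto(\pm\Delta_\varpi,q^{\pm1})$, with independent signs. The operator $T_s$ changes both signs, and $\iota$ changes only the second.
\end{Eg}

\subsection{The operators $T_u$}

\begin{Prop}\label{prop:Tu}
If $u\Pi_P=\Pi_Q$, then $T_u$ is a ring isomorphism and $T_u(\Delta_\lambda)=\Delta_{u\lambda}$.
\end{Prop}
\begin{proof}
The class $T_u(1)$ has degree zero, and modulo $\hbar$ it is $u(\delta_P)/\delta_Q=1$. So $T_u(1)=1$. By Lemma \ref{lem:K}(1), the substitution $q^d\mapsto q^{ud}$ turns $uK_\lambda u^{-1}$ into the element $K_{u\lambda}$ attached to $Q$. By \eqref{eq:chev}, we get $T_u(\Delta_\lambda*f)=\Delta_{u\lambda}*T_u(f)$. Hence $T_u(a*f)=T_u(a)*T_u(f)$ whenever $a$ is a polynomial in $\Delta_\lambda$ over $H^*_{\bbT}(\pt)\otimes\calO_P$. Lemma \ref{lem:K}(2) extends this to all $a$.
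\end{proof}

\subsection{Expansion at the fixed points}
Let $\bbC(\ft)$ be the fraction field of $H^*_T(\pt)$, and put $\bbK_P=\bbC(\ft)\otimes\calO_P$. This is a domain. Let $\widehat{QH}_P$ be the extension of scalars of $QH^*_{\bbT}(X_P)$ to $\bbK_P[[\hbar]]$. It is free of rank $|W/W_P|$ and contains $QH^*_{\bbT}(X_P)$. Modulo $\hbar$, restriction to the fixed points identifies it with a product of copies of $\bbK_P$. Idempotents lift uniquely, so we obtain an isomorphism of algebras
\begin{equation}\label{eq:split}
(\xi_w)_w\colon\widehat{QH}_P\xrightarrow{\ \sim\ }\prod_{w\in W/W_P}\bbK_P[[\hbar]],
\end{equation}
where $\xi_w$ is restriction to $wP$ modulo $\hbar$. The action of $\bbC^*$ defined by the grading fixes the idempotents, so it commutes with each $\xi_w$.

For a $P$-regular $\lambda$, define a matrix $N$ indexed by $W/W_P$ by
\begin{equation}\label{eq:N}
N_{w,ws_\alpha}=\frac{\pair{\lambda}{\alpha^\vee}}{1-q^{-\alpha^\vee}}\qquad(\alpha\in R\setminus R_P,\ w\alpha>0),
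\end{equation}
with all other entries zero. For fixed $w$, the weights $ws_\alpha\lambda=w\lambda-\pair{\lambda}{\alpha^\vee}w\alpha$ occurring here differ from each other and from $w\lambda$. So $N$ is well defined and has zero diagonal. Replacing $(w,\alpha)$ by $(ws_\alpha,-\alpha)$ gives
\begin{equation}\label{eq:Nt}
N_{ws_\alpha,w}=-\frac{\pair{\lambda}{\alpha^\vee}}{1-q^{\alpha^\vee}}.
\end{equation}
We also set $U_\alpha=q^{\alpha^\vee}/(1-q^{\alpha^\vee})^2$. This is a unit of $\calO_P$, and $U_{-\alpha}=U_\alpha$.

\begin{Lemma}\label{lem:exp}
If $\lambda$ is $P$-regular, then the $\xi_w(\Delta_\lambda)$ are the eigenvalues of the matrix $\operatorname{diag}(w\lambda)+\hbar N$. For every $\lambda\in(\ft^*)^{W_P}$,
\begin{equation}\label{eq:exp}
\xi_w(\Delta_\lambda)=w\lambda+\hbar^2\sum_{\alpha\in R^+\setminus R_P}\frac{\pair{\lambda}{\alpha^\vee}}{w\alpha}\,U_\alpha+O(\hbar^3).
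\end{equation}
\end{Lemma}
\begin{proof}
For $f\in S^{W_P}$, put $\sigma_w(f)=(-1)^{\ell(w)}w\cdot(\kappa_Pf)$, viewed in $S=H^*_{\bbT}(\pt)$. By Lemma \ref{lem:anti}, it depends only on $wW_P$. It is $S^W$-linear, so it extends to a linear functional on $\widehat{QH}_P$. Modulo $\hbar$, it is $\pm w(\delta_P)$ times restriction to $wP$. Hence the $\sigma_w$ form a basis of the dual of $\widehat{QH}_P$. By \eqref{eq:chev} and Lemma \ref{lem:K}(1),
\[
\sigma_w(\Delta_\lambda*f)=w\lambda\,\sigma_w(f)+\hbar\sum_{v}N_{w,v}\,\sigma_v(f).
\]
This proves the first statement. Since the $w\lambda$ are distinct and $N$ has zero diagonal, the eigenvalue congruent to $w\lambda$ is
\[
w\lambda+\hbar^2\sum_{v\ne w}\frac{N_{w,v}N_{v,w}}{w\lambda-v\lambda}+O(\hbar^3).
\]
By \eqref{eq:N} and \eqref{eq:Nt}, the term $v=ws_\alpha$ equals $\pair{\lambda}{\alpha^\vee}U_\alpha/w\alpha$, which is unchanged by $\alpha\mapsto-\alpha$. So \eqref{eq:exp} holds for $P$-regular $\lambda$, and then for all $\lambda$ by linearity.
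\end{proof}

\subsection{Proof of Theorem \ref{thm:hom}}
In view of Proposition \ref{prop:Tu}, only the converse remains.

\begin{proof}[Proof of Theorem \ref{thm:hom}]
Fix a $P$-regular weight $\lambda$.

\medbreak
{\bf Step 1: $\phi$ is graded.}
By \eqref{eq:split}, the nonnegatively graded ring $QH^*_{\bbT}(X_Q)$ is reduced. Its minimal primes are homogeneous, and reducing modulo them shows that its units have degree zero. Since $\calO_P$ is generated by units, $\phi$ restricts to a homomorphism $\psi\colon\calO_P\to\calO_Q$. Extend $\psi$ to $\bbK_P[[\hbar]]\to\bbK_Q[[\hbar]]$, and $\phi$ to $\widehat{QH}_P\to\widehat{QH}_Q$.

The ring $\bbK_Q[[\hbar]]$ is a domain. So each $\xi_w\phi$ sends exactly one of the idempotents of the factors in \eqref{eq:split} to $1$, and the others to $0$. Hence there is a map $\pi\colon W/W_Q\to W/W_P$ with
\begin{equation}\label{eq:pi}
\xi_w\circ\phi=\psi\circ\xi_{\pi(w)}.
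\end{equation}
The maps $\xi_w$ and $\psi$ commute with the grading action of $\bbC^*$, and therefore so does $\phi$.

\medbreak
{\bf Step 2: the image of $\Delta_\lambda$.}
By Step 1, we can write $\phi(\Delta_\lambda)=\Delta_{\lambda'}+\mu+a\hbar$ with $\lambda'\in(\ft^*)^{W_Q}\otimes\calO_Q$, $\mu\in\ft^*\otimes\calO_Q$ and $a\in\calO_Q$. Here $\mu$ is a combination of equivariant parameters. Apply \eqref{eq:pi} to $\Delta_\lambda$ and expand by \eqref{eq:exp}. The terms of order at most one in $\hbar$ give
\[
a=0,\qquad \pi(w)\lambda=w\lambda'+\mu\quad\text{for all }w\in W.
\]
Averaging over $W$ shows that $\mu$, and hence $\lambda'$, is independent of $q$ and lies in the real span of the weights. The left side has constant length for an invariant inner product. So $(w\lambda',\mu)$ is independent of $w$, and it vanishes by averaging. As $G$ is simple, $\lambda'=0$ or $\mu=0$.

Let $u$ be the minimal representative of $\pi(1)$. The terms of order $\hbar^2$ for $w=1$ give
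\begin{equation}\label{eq:second}
\sum_{\alpha\in R^+\setminus R_P}\frac{\pair{\lambda}{\alpha^\vee}}{u\alpha}\,\psi(U_\alpha)=\sum_{\gamma\in R^+\setminus R_Q}\frac{\pair{\lambda'}{\gamma^\vee}}{\gamma}\,U_\gamma.
\end{equation}
The functions $1/\gamma$, $\gamma\in R^+$, are linearly independent over $\calO_Q$. The $\psi(U_\alpha)$ are units and $P\neq G$, so the left side is nonzero. Therefore $\lambda'\neq0$. It follows that $\mu=0$, $\lambda'=u\lambda$ and $\phi(\Delta_\lambda)=\Delta_{u\lambda}$. As $u\lambda$ is fixed by $W_Q$, we have $R_Q\subset uR_P$.

\medbreak
{\bf Step 3: the images of the quantum parameters.}
Comparing coefficients in \eqref{eq:second} gives $\psi(U_\alpha)=U_{u\alpha}$. Since $U_\alpha^{-1}=q^{\alpha^\vee}+q^{-\alpha^\vee}-2$ and $\calO_Q$ is a domain,
\[
\psi(q^{\alpha^\vee})=q^{\epsilon_\alpha u\alpha^\vee},\qquad\epsilon_\alpha=\pm1,\qquad\alpha\in R^+\setminus R_P.
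\]
So $\psi(q^d)=q^{\psi_*d}$ for a homomorphism $\psi_*\colon\bbZ R^\vee\to\bbZ R^\vee/\bbZ R_Q^\vee$ that kills $R_P^\vee$. Write $\alpha^\vee=\sum_im_i\alpha_i^\vee$ and pair $\psi_*\alpha^\vee$ with $u\lambda$. We get
\[
\epsilon_\alpha\sum_{\alpha_i\notin\Pi_P}m_i\pair{\lambda}{\alpha_i^\vee}=\sum_{\alpha_i\notin\Pi_P}\epsilon_{\alpha_i}m_i\pair{\lambda}{\alpha_i^\vee}.
\]
Thus $\epsilon_\alpha=\epsilon_{\alpha_i}$ whenever $\alpha_i\notin\Pi_P$ and $m_i>0$. The highest coroot has all $m_i>0$, so all the signs are equal to a single $\epsilon$.

The span of $R^\vee\setminus R_P^\vee$ is stable under $W_P$ and under each $s_\alpha$ with $\alpha\notin R_P$. It is therefore $W$-stable, hence all of $\ft$. The target of $\psi_*$ is torsion-free, so $\psi_*d$ is the class of $\epsilon ud$ for every $d$. In particular $uR_P^\vee\subset\bbZ R_Q^\vee$, and hence $uR_P=R_Q$. As $u$ is minimal in $uW_P$, we get $u\Pi_P=\Pi_Q$.

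Replacing $\phi$ by $T_u^{-1}\phi$, we may now assume that
\[
P=Q,\qquad\phi(\Delta_\lambda)=\Delta_\lambda,\qquad\phi(q^d)=q^{\epsilon d}.
\]
By Lemma \ref{lem:K}(2), these conditions determine $\phi$. If $\epsilon=1$, then $\phi$ is the identity. If $\epsilon=-1$ and $P=B$, then $\phi=\iota$.

\medbreak
{\bf Step 4: $\epsilon=-1$ forces $P=B$.}
Now $\pi(w)\lambda=w\lambda$, so $\pi$ is the identity. By \eqref{eq:pi}, $\psi$ fixes every $\xi_w(\Delta_\lambda)$. By Lemma \ref{lem:exp}, it fixes $\tr\big((\operatorname{diag}(w\lambda)+\hbar N)^3\big)$, and hence the coefficient $\tr(N^3)$ of $\hbar^3$. On the other hand, \eqref{eq:N} and \eqref{eq:Nt} show that $\psi(N)=-N^{\mathsf t}$. Therefore $\tr(N^3)=0$.

Evaluate at $q^d=e^{\tau\pair{\lambda}{d}}$ and let the real number $\tau$ tend to zero. Then $\tau N$ tends to the adjacency matrix of the graph on $W\lambda$ in which two distinct weights are joined when a reflection exchanges them. So this graph has no triangle.

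If $P\ne B$, then the connected Dynkin diagram has adjacent nodes $\alpha\notin\Pi_P$ and $\beta\in\Pi_P$. The three weights $\lambda$, $s_\alpha\lambda$ and $s_\beta s_\alpha\lambda=s_{s_\beta\alpha}\lambda$ then form a triangle. Hence $P=B$.

\medbreak
Finally, for the original $\phi$, the class $\phi(\Delta_\lambda)=\Delta_{u\lambda}$ determines $u$, and then $\psi$ determines $\epsilon$. This proves uniqueness.
\end{proof}

\section{Computation for Classical Types}\label{sec:classical}

We now write out $\Theta_P(\be_1)$, where $\be_1,\dots,\be_n$ are the standard coordinates on $\ft$. In type $A_{n-1}$ we use $GL_n$, to which Section \ref{sec:pres} applies without change, with $r=n$. Let $v_1,\dots,v_n\in\ft$ be the dual basis, and put $\be_{-i}=-\be_i$ and $v_{-i}=-v_i$. Then $W\be_1=\{\be_i\}_{i\in J}$, where $J=\{1,\dots,n\}$ in type $A$ and $J=\{\pm1,\dots,\pm n\}$ otherwise.

Let $J_a$ be the orbits of $W_P$ on $J$, and put $m_a=|J_a|$. In type $A$ we label them by positive integers. In the other types we choose labels with $J_{-a}=-J_a$; there may or may not be an orbit $J_0$. Write $q^{v_i-v_j}=q_a/q_b$ for $i\in J_a$ and $j\in J_b$, with $q_{-a}=q_a^{-1}$ and $q_0=1$. In type $C$ we take $q_a=q^{v_i}$.

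As the invariants $I_i$ we choose
\[
\frac1k\sum_{i\in J_a}v_i^k\quad(a>0,\ 1\le k\le m_a),\qquad
\frac1{2k}\sum_{i\in J_0}v_i^k\quad(k=2,4,\dots,m_0),
\]
and we call the corresponding variables $y_{a,k}$. In type $D$, the last invariant of $J_0$ is replaced by $I'=\prod_{0<i\in J_0}v_i$, and $y_{0,m_0}$ by a variable $y'$. Put
\[
Y_a(v)=\sum_ky_{a,k}v^{k-1}\quad(a\ge0),\qquad Y_{-a}(v)=-Y_a(-v).
\]

Consider tuples $g=(g_a)$ with $g_a\in A_P[v]/(v^{m_a})$, represented by polynomials of degree less than $m_a$. Define
\begin{equation}\label{eq:M}
\begin{aligned}
(Mg)_a={}&\Big(Y_a(v)-\frac{(m_a-1)\hbar}2\Big)g_a-\frac{dg_a}{dv}+\hbar m_a\frac{g_a(v)-g_a(0)}{1-e^{-\hbar v}}\\
&-\hbar\sum_{b\neq a}\frac{m_b\,g_b(0)}{1-(q_b/q_a)e^{-\hbar v}}+Z_a.
\end{aligned}
\end{equation}
Here $Z_a=0$ in type $A$. In the other types,
\begin{align*}
Z_a&=-\hbar\,h(q_ae^{\hbar v})\,g_{-a}(-v)\qquad(a\neq0),\\
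Z_0&=\hbar\,h(e^{\hbar v})\big(g_0(v)-g_0(-v)\big)-\tfrac{(\nu-1)\hbar}{2}\,g_0(v),
\end{align*}
where $\nu$ and $h$ are given by
\[
\begin{array}{c|ccc}
&B_n&C_n&D_n\\\hline
\nu&2&1&0\\[0.5ex]
h(t)&\dfrac{t}{t-t^{-1}}&\dfrac{1}{t-t^{-1}}&\dfrac{-t}{t-t^{-1}}
\end{array}
\]
If $G$ is of type $D$ and $J_0$ is present, we modify the block $a=0$. We replace its space by $A_P[v]/(v^{m_0-1})\oplus A_Pz$, add $y'g_0(0)z$ to $(Mg)_0$, and let $Mz$ be the element $(-1)^{m_0/2-1}y'v^{m_0-2}$ of that block. In all cases $M$ has size $|J|$.

\begin{Th}\label{thm:classical}
We have $M=\Theta_P(\be_1)$. In types $A$, $B$ and $C$, the ring $QH^*_{\bbT}(X_P)$ is the quotient of $A_P[\be_1,\dots,\be_n]$ by the coefficients in $\zeta$ of
\[
\det(\zeta-M)-\prod_{i\in J}(\zeta-\be_i).
\]
In type $D$, the constant coefficient is replaced by $\eta_P(\be_1\cdots\be_n)-\be_1\cdots\be_n$. The element $\eta_P(\be_1\cdots\be_n)=\varepsilon(x_{\be_1}\cdots x_{\be_n}\cdot1)$ is a square root of $(-1)^n\det M$ in $A_P$.
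\end{Th}
\begin{proof}
First leave aside the modified case in type $D$. For $i\in J_a$, the invariants in $\overline C$ of the stabilizer of $\be_i$ in $W_P$ form the ring $\bbC[v_i]/(v_i^{m_a})$. So the elements of $V(\be_1)$ are the maps $\be_i\mapsto g_a(v_i)$. Moreover, $\partial_{\be_i}F=Y_a(v_i)$.

The coroots that pair positively with $\be_i$ are the $v_i-v_j$ with $j\neq\pm i$, together with $\nu v_i$ in types $B$ and $C$. All power sums of positive degree in $\{v_j\}_{j\in J_b}$ vanish in $\overline C$. Hence
\begin{equation}\label{eq:sum}
\sum_{j\in J_b}\varphi(v_i,v_j)=m_b\,\varphi(v_i,0)
\end{equation}
for every power series $\varphi$. In \eqref{eq:Theta}, the coroot $v_i-v_j$ contributes
\[
\hbar\,\frac{g_a(v_i)-g_a(v_j)}{1-e^{-\hbar(v_i-v_j)}}-\frac\hbar2g_a(v_i)
\qquad\text{or}\qquad
\frac{-\hbar\,g_b(v_j)}{1-(q_b/q_a)e^{-\hbar(v_i-v_j)}},
\]
according as $j\in J_a$ or $j\in J_b$ with $b\neq a$. Sum these expressions over all $j\in J$ using \eqref{eq:sum}, and subtract the value $\frac{dg_a}{dv}-\frac\hbar2g_a$ at $j=i$. This gives \eqref{eq:M} without $Z_a$. Subtracting the value at $j=-i$, and adding the contribution of $\nu v_i$ in types $B$ and $C$, gives $Z_a$.

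In the modified case, put $z_i=\partial_{\be_i}I'$ for $i\in J_0$. In $\overline C$ we have $v_iz_i=0$ and $z_i^2=(-1)^{m_0/2-1}v_i^{m_0-2}$. The invariants of the stabilizer of $\be_i$ have the basis $1,v_i,\dots,v_i^{m_0-2},z_i$, and $\partial_{\be_i}F=Y_0(v_i)+y'z_i$. On polynomial tuples the computation above is unchanged, apart from the new term $y'g_0(0)z$.

It remains to apply $\Theta_P(\be_1)$ to the map $z$ with values $z_i$ on $J_0$ and zero elsewhere. For distinct positive $i,j\in J_0$, the coroots $v_i\pm v_j$ together contribute
\[
\frac{I'}{v_iv_j}\Big(\frac{\hbar(v_i+v_j)}{1-e^{-\hbar(v_i+v_j)}}-\frac{\hbar(v_i-v_j)}{1-e^{-\hbar(v_i-v_j)}}\Big)-\hbar z_i.
\]
Since $t/(1-e^{-t})-t/2$ is even, this is a multiple of $I'$ and vanishes in $C$. The contribution of $z$ to the other blocks vanishes because $v_jz_j=0$ and $z_{-j}=-z_j$. Only $y'z_i^2$ remains, as required.

Thus $M=\Theta_P(\be_1)$. By \eqref{eq:trace} and Newton's identities, $\det(\zeta-M)$ is the image of $\prod_{i\in J}(\zeta-\be_i)$ under $\eta_P$. The coefficients of this product generate $\Sym(\ft^*)^W$ in types $A$, $B$ and $C$. In type $D$ they do so once the constant term $(-1)^n(\be_1\cdots\be_n)^2$ is replaced by $\be_1\cdots\be_n$. The presentation now follows as in the proof of Theorem \ref{thm:pres}.
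\end{proof}

\begin{Eg}
For $T^*\mathbb P^2$, take $(m_1,m_2)=(1,2)$ and $q=q_1/q_2$. Then
\[
M=\begin{bmatrix}
y_{1,1}&\frac{2\hbar q}{1-q}&0\\[1ex]
\frac{-\hbar}{1-q}&y_{2,1}-\frac\hbar2&1\\[1ex]
\frac{\hbar^2q}{(1-q)^2}&y_{2,2}&y_{2,1}+\frac\hbar2
\end{bmatrix},
\qquad D:=D_{\be_1}=y_{1,1}-\frac{\hbar q}{1-q}.
\]
The polynomial $\chi(\zeta)=\det(\zeta-M)$ satisfies $\chi(D)=q\,\chi(D-\hbar)$. We recover the hypertoric relation $\prod_i(D-\be_i)=q\prod_i(D-\hbar-\be_i)$; cf.\ \cite{MS13}.
\end{Eg}

\begin{Eg}
Let $G/P$ be the three-dimensional quadric. This is type $B_2$ with $J_1=\{1\}$ and $J_0=\{\pm2\}$. With $q=q_1$ and $y=y_{1,1}$,
\[
M=\begin{bmatrix}
y&\frac{2\hbar q}{1-q}&0&\frac{2\hbar q^2}{1-q^2}\\[1ex]
\frac{-\hbar}{1-q}&-\hbar&2&\frac{\hbar q}{1-q}\\[1ex]
\frac{\hbar^2q}{(1-q)^2}&y_{0,2}&\hbar&\frac{\hbar^2q}{(1-q)^2}\\[1ex]
\frac{-2\hbar}{1-q^2}&\frac{-2\hbar}{1-q}&0&-y
\end{bmatrix}.
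\]
Put $U_k=q^k/(1-q^k)^2$ and $b=2y_{0,2}+\hbar^2$. The ring is generated by $y$ and $b$, with relations
\begin{align*}
\be_1^2+\be_2^2&=y^2+b-4\hbar^2(U_1+U_2),\\
\be_1^2\be_2^2&=b\,(y^2-4\hbar^2U_2)-4\hbar^3U_1\frac{1+q}{1-q}\,y+8\hbar^4U_1^2.
\end{align*}
Its one nontrivial automorphism is $(y,b,q)\mapsto(-y,b,q^{-1})$. The term in $\hbar^3$ prevents $q\mapsto q^{-1}$ alone from being an automorphism, as in Step 4 above.
\end{Eg}

\end{document}
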